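\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\OO{\mathcal O}
\def\der{\partial}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Potentials of Bethe ansatz equations of XXX type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unimodular family of linear functions on $\C^k$ defines a system of twisted Bethe ansatz equations of XXX type. The nested equations of the XXX model of any simple Lie algebra are of this form. We describe the Frobenius algebra of functions on the set of solutions by two explicit potentials. The potential of first kind is a polynomial, and the potential of second kind involves polylogarithms. Both are sums of contributions of points and lines of an arrangement of hyperplanes.

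For nonresonant parameters, derivatives of the potentials are the matrix coefficients of the residue form and of the multiplication operators. For resonant parameters the algebra is recovered from ratios of these derivative matrices, which have no poles. For the inhomogeneous $\mathfrak{sl}_2$ XXX chain we obtain potentials for all values of the spins. The proofs rest on a Christoffel--Darboux formula in several variables.
\end{abstract}

\maketitle

\section{Introduction}

Prudhom and Varchenko \cite{PV} showed that two potential functions determine the Frobenius algebra of functions on the critical set of an arrangement with normal crossings. They regarded this as a model case, and asked whether a similar structure is present in the standard quantum integrable systems. Mukhin and Varchenko \cite{MV} found it for the $\mathfrak{sl}_2$ Gaudin model. In this paper we find it for XXX models, whose Bethe ansatz equations are multiplicative and are not the critical point equations of a weighted arrangement.

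\subsection{Statement of results}\label{Sr}
Let $J=\{1,\dots,n\}$. Let $g_j$, $j\in J$, be nonzero linear functions of $t=(t_1,\dots,t_k)$ with integer coefficients. Repetitions are allowed. We assume that the $g_j$ span $(\C^k)^*$ and that the family is \emph{unimodular}: the determinant of any $k$ of them is $0$ or $\pm1$. A subset of $J$ is \emph{independent} if the corresponding functions are linearly independent. An independent $k$-element subset is a \emph{base}. Let $\mu$ be the number of bases, and put $d=n-k$.

For $z,a\in\C^n$ put
\[
u_j=g_j+z_j,\qquad v_j=g_j+z_j+a_j,\qquad D=\prod_{j\in J}u_jv_j .
\]
Let $e_1,\dots,e_k$ be the standard basis of $\Z^k$. The \emph{Bethe ansatz equations} with twist $y\in\C^k$ are
\begin{equation}\label{BAE}
\prod_{j\in J}\Big(\frac{u_j(t)}{v_j(t)}\Big)^{g_j(e_i)}=e^{y_i},\qquad i=1,\dots,k,\qquad D(t)\neq0 .
\end{equation}
Their solutions are the critical points of the branches of the master function
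$\Phi=\sum_j(u_j\log u_j-v_j\log v_j)-y\cdot t$.
Let $\OO$ be the quotient of $\C[t][D^{-1}]$ by these equations. When $\OO$ is finite-dimensional, it is a Frobenius algebra with respect to the Grothendieck residue form
\begin{equation}\label{form}
(f,f')=\sum\operatorname{Res}\frac{ff'D^{-1}\,dt_1\wedge\dots\wedge dt_k}{\prod_i\der\Phi/\der t_i}.
\end{equation}
The sum is over all solutions. A simple solution contributes $ff'/(D\Hess\Phi)$.

A primitive vector $\beta\in\Z^k$ is a \emph{cocircuit} if the functions $g_j$ vanishing at $\beta$ span a space of dimension $k-1$. Put
\[
C_\beta=\{j\mid g_j(\beta)\ne0\},\qquad J_\beta=J-C_\beta,\qquad m_\beta=|C_\beta|-1,\qquad q^\beta=e^{y\cdot\beta}.
\]
A cocircuit is \emph{positive}, written $\beta>0$, if $g_j(\beta)>0$ for $j=\min C_\beta$. The twist is \emph{regular} if $q^\beta\ne1$ for all cocircuits.

The parameters $(z,a)$ are \emph{generic} if all $a_j\neq0$ and, for every $t$, the set $\{j\mid u_j(t)v_j(t)=0\}$ is independent. They are \emph{resonant} if, for some $t$, the family
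\begin{equation}\label{Vt}
\{g_j\mid u_j(t)=0\}\cup\{-g_j\mid v_j(t)=0\}
\end{equation}
satisfies a nontrivial linear relation with nonnegative coefficients. Generic parameters are nonresonant and form a dense open set.

Let $(z,a)$ be generic and let $L\subset J$ be independent. Let $\bar L$ be the set of all $j$ such that $g_j$ is a linear combination $\sum_{i\in L}c_{ji}g_i$. For each $i\in L$, take the smallest $j\in\bar L$ with $c_{ji}\ne0$. Impose the equation $u_i=0$ if $c_{ji}>0$, and the equation $v_i=0$ if $c_{ji}<0$. These equations define an affine subspace $X_L$. The functions $u_j,v_j$ with $j\in \bar L-L$ are nonzero constants on $X_L$, and we put
\[
w_L=\prod_{i\in L}\frac1{a_i}\ \prod_{j\in\bar L-L}\frac1{u_jv_j}\Big|_{X_L}.
\]
For a base $I$ the subspace $X_I$ is a point $t_I$. For $|L|=k-1$ it is a line parallel to a positive cocircuit $\beta_L$. In that case put $m_L=m_{\beta_L}$, and let $t_L$ be the point of $X_L$ at which $g_j=0$ for $j=\min C_{\beta_L}$.

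Introduce one more variable $y_0$ and put $\ell_t=y_0+y\cdot t$. The \emph{potentials of first and second kind} are
\begin{align}
P&=\sum_Iw_I\frac{\ell_{t_I}^{\,2d}}{(2d)!},\label{P}\\
Q&=\sum_Iw_I\frac{\ell_{t_I}^{\,2d+1}}{(2d+1)!}
+\sum_Lw_L\,\Li_{2m_L+1}(q^{\beta_L})\,\frac{\ell_{t_L}^{\,2d-2m_L}}{(2d-2m_L)!}.\label{Q}
\end{align}
Here $I$ runs over the bases, $L$ runs over the independent $(k-1)$-element subsets, and $\Li_r(x)=\sum_{l\ge1}x^l/l^r$ is continued analytically. Any branch may be used.

Let $K\subset\C[t]$ be the span of the products $\prod_{j\in M}g_j$ such that $J-M$ contains a base. This space has dimension $\mu$ and does not depend on $z,a,y$. Write $\der_i=\der/\der y_i$. To $p\in K$ we assign the homogeneous differential operator of order $d$
\[
\der_p=\der_0^{\,d}\,p(\der_1/\der_0,\dots,\der_k/\der_0).
\]

\begin{thm}\label{T1}
The potentials $P,Q$ extend regularly to all nonresonant $(z,a)$. For nonresonant $(z,a)$ and regular $y$, the natural map $K\to\OO$ is an isomorphism of vector spaces, and
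\begin{align}
(p,p')&=\der_p\der_{p'}P,\label{F1}\\
(t_ip,p')&=\der_i\der_p\der_{p'}Q\label{F2}
\end{align}
for all $p,p'\in K$ and $i=1,\dots,k$.
\end{thm}

\begin{example}
Let $g_1=t_1$, $g_2=t_2$, $g_3=t_1-t_2$ and $(z_1,z_2,z_3)=(0,0,z)$. Then $K$ has the basis $1,t_1,t_2$, we have $P=\der_0Q$, and
\begin{align*}
Q={}&\frac{y_0^3}{6a_1a_2\,z(z+a_3)}
+\frac{(y_0+(z+a_3)y_2)^3}{6a_1a_3(z+a_3)(z+a_2+a_3)}
+\frac{(y_0-zy_1)^3}{6a_2a_3\,z(z-a_1)}\\
&+\frac{\Li_3(e^{y_2})}{a_1}+\frac{\Li_3(e^{y_1})}{a_2}+\frac{\Li_3(e^{y_1+y_2})}{a_3}.
\end{align*}
For instance, $(t_1^2,t_2)=a_3^{-1}e^{y_1+y_2}/(1-e^{y_1+y_2})$.
\end{example}

At resonant parameters the potentials may have poles, and $\dim\OO$ may drop. The potentials still determine the algebra. Regard the right-hand sides of \eqref{F1} and \eqref{F2} as linear maps $\mathsf P,\mathsf Q_i:K\to K^*$.

\begin{thm}\label{T2}
The maps $S=\mathsf P^{-1}:K^*\to K$ and $T_i=\mathsf P^{-1}\mathsf Q_i:K\to K$ are polynomial in $(z,a)$. For arbitrary $(z,a)$ and regular $y$ the following statements hold.
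\begin{enumerate}
\item[(i)] The operators $T_1,\dots,T_k$ commute.
\item[(ii)] The subspace $K'=D(T_1,\dots,T_k)^\mu K$ maps isomorphically onto $\OO$, and $T_i$ corresponds to multiplication by $t_i$.
\item[(iii)] We have $K'\subset\im S$. If $p=S\phi$ and $p'$ lie in $K'$, then $(p,p')=\phi(p')$.
\end{enumerate}
\end{thm}

A closed formula for $S$ is given in \eqref{S}.

\subsection{Frobenius like structure}
Hertling and Varchenko \cite{HV} axiomatized the structure behind the potentials of \cite{PV}. For nonresonant parameters and $d\geq1$, Theorem \ref{T1} gives a Frobenius like structure of order $(n,d,2)$ in their sense. To see this, pull back the trivial bundle with fiber $K$ along the map $x\mapsto(y_0,y)=\sum_jx_j(z_j,g_j)$. Let the Higgs field in the direction $\der/\der x_j$ be multiplication by $u_j$. The residue form is flat by \eqref{F1}, and the Higgs field is closed by \eqref{F2}. The sections $\prod_{j\notin I}u_j$ are flat for all bases $I$. They are labeled by the bases of the Gale dual family of vectors.

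For $d=1$ the equations $[T_i,T_l]=0$ are the WDVV equations for $Q$. For larger $d$ they are analogous equations on derivatives of order $2d+1$.

\subsection{Bethe algebra}\label{SBA}
The nested equations of the XXX model of a simple Lie algebra have the form \eqref{BAE}. Hence Theorem \ref{T2} describes the algebra of functions on their solutions for arbitrary highest weights, see Corollary \ref{corg}. For $\mathfrak{sl}_2$ we give potentials which remain finite for finite-dimensional representations.

Consider the chain with $N$ sites, highest weights $\lambda_1,\dots,\lambda_N\in\C$ and $k$ Bethe roots:
\begin{equation}\label{XXX}
\prod_{s=1}^N\frac{t_i-x_s}{t_i-x_s-\lambda_s}\ \prod_{l\ne i}\frac{t_i-t_l-1}{t_i-t_l+1}=q,\qquad i=1,\dots,k .
\end{equation}
Assume that $x_r-x_s\notin\Z$ and $x_r-x_s+\lambda_r\notin\Z$ for $r\ne s$. Here $J$ consists of the pairs $(i,s)$ and the pairs $i<l$. Put $V=\prod_{i<l}(t_i-t_l)$. Let $\OO^{\rm sym}$ be the algebra of symmetric functions on the solutions with $DV\neq0$. Its residue form is $\langle f,f'\rangle=(Vf,Vf')/k!$, where the residues are summed over those solutions.

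For $\nu\in\Z_{\ge0}^N$ with $|\nu|=k$, define the point
\[
\tau_\nu=(x_1,x_1+1,\dots,x_1+\nu_1-1,\ \dots,\ x_N,x_N+1,\dots,x_N+\nu_N-1).
\]
Call $\nu$ \emph{allowed} if $\lambda_s\notin\{0,\dots,\nu_s-1\}$ for all $s$. For nonnegative integer weights this means $\nu_s\le\lambda_s$. If $\nu$ is allowed, the indices $j$ with $u_jv_j(\tau_\nu)=0$ form a base $I$, and we put
\[
\omega_\nu=\frac{V^2}{\prod_{j\in I}a_j\prod_{j\notin I}u_jv_j}(\tau_\nu).
\]
For $|\nu|=k-1$ define $\tau_\nu,\omega_\nu$ from the chain with $k-1$ roots. If $k=1$, this gives $\omega_0=1$.

Let $F_k$ be the space of symmetric polynomials of degree less than $N$ in each of $t_1,\dots,t_k$. Let $F_k^\lambda\subset F_k$ consist of the polynomials vanishing at $\tau_\nu$ whenever $\nu$ is not allowed. Put $b=k(N-1)$, and define $\der_f$ for $f\in F_k$ as before, with $b$ in place of $d$. Summing over allowed $\nu$, put
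\begin{align*}
P^{\rm sym}&=\sum_{|\nu|=k}\omega_\nu\frac{\ell_{\tau_\nu}^{\,2b}}{(2b)!},\\
Q^{\rm sym}&=\sum_{|\nu|=k}\omega_\nu\frac{\ell_{\tau_\nu}^{\,2b+1}}{(2b+1)!}
+\Li_{2N-1}(e^{y_k})\sum_{|\nu|=k-1}\omega_\nu\frac{\ell_{(\tau_\nu,0)}^{\,2b-2N+2}}{(2b-2N+2)!}.
\end{align*}

\begin{thm}\label{T3}
For all but finitely many $q$, the map $F_k^\lambda\to\OO^{\rm sym}$ is an isomorphism of vector spaces. For $f,f'\in F_k^\lambda$ and $e^{y_1}=\dots=e^{y_k}=q$ we have
\begin{align*}
\langle f,f'\rangle&=\der_f\der_{f'}P^{\rm sym},\\
\langle(t_1+\dots+t_k)f,f'\rangle&=(\der_1+\dots+\der_k)\der_f\der_{f'}Q^{\rm sym}.
\end{align*}
For generic $x$ and $q$, the element $t_1+\dots+t_k$ generates $\OO^{\rm sym}$.
\end{thm}

For generic $x$ and $q$ the Bethe vectors of this chain form an eigenbasis of the transfer matrix \cite{TV}. Thus Theorem \ref{T3} describes the Bethe algebra of the chain.

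The results have three limitations. The twist must be regular, so the periodic chain is not covered. In higher rank the parameters are usually resonant, and then we obtain the description of Theorem \ref{T2} rather than formulas \eqref{F1}, \eqref{F2}. Finally, in higher rank we describe the algebra of functions on the solutions and do not prove that it coincides with the algebra of transfer matrices.

\subsection{Earlier work}
The space $K$ comes from the theory of box splines, see \cite{HR}. When all $a_j$ are equal, the algebra $A$ of Section \ref{SF} is the equivariant quantum cohomology of a hypertoric variety, computed by McBreen and Shenfeld \cite{MS}. In that case Lemma \ref{mult} is a form of their formula for multiplication by divisors. The products in \eqref{S} are modeled on hypertoric stable envelopes \cite{MO,Sh}. Szenes and Vergne \cite{SzV} expanded residue sums such as \eqref{form} in series in the twist. The relation between norms and Hessians goes back to Gaudin and Korepin \cite{Ko}, and for arrangements to Varchenko \cite{V}.

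The shape of the potentials follows \cite{PV}, with polylogarithms in place of the functions $x^{2m}\log x$. The contributions of this paper are the potentials, formula \eqref{CD}, and the resulting description of the algebra for all values of $(z,a)$.

\subsection{Exposition of material}
Section \ref{SU} collects facts on unimodular families. Section \ref{SCD} contains the Christoffel--Darboux formula. In Section \ref{SF} we use it to compute the residue form and the multiplication. Sections \ref{S1} and \ref{S2} treat the two potentials and complete the proofs of Theorems \ref{T1} and \ref{T2}. XXX models are considered in Section \ref{SX}.

\section{Unimodular families}\label{SU}

\subsection{Cocircuits}
If $I$ is a base, the functions $g_i$, $i\in I$, form a basis of the dual lattice of $\Z^k$. The vectors of the dual basis are cocircuits, and up to sign every cocircuit arises in this way. By Cramer's rule, $g_j(\beta)\in\{0,\pm1\}$ for every cocircuit $\beta$.

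The functions $g_j$, $j\in J_\beta$, form a unimodular family on $\Z^k/\Z\beta$. The objects attached to it carry the subscript $\beta$, as in $K_\beta$ and $S_\beta$. We regard polynomials on $\C^k/\C\beta$ as polynomials on $\C^k$. If $k=1$, then $J_\beta$ is empty and $K_\beta=\C$. Generic parameters remain generic for $J_\beta$, and nonresonant parameters remain nonresonant.

Put
\[
W_\beta=\prod_{g_j(\beta)=1}u_j\prod_{g_j(\beta)=-1}v_j,\qquad
U_\beta=W_\beta-W_{-\beta},\qquad
\sigma_\beta=\prod_{j\in C_\beta}g_j(\beta)=\pm1 .
\]
The cocircuits generate $\Z^k$. Hence, where $D\ne0$, equations \eqref{BAE} are equivalent to
\begin{equation}\label{W}
W_\beta=q^\beta W_{-\beta}\qquad\text{for all cocircuits }\beta .
\end{equation}

\subsection{The space $K$}
We use the following theorem of Dahmen--Micchelli, Akopyan--Saakyan, Dyn--Ron and de Boor--Dyn--Ron. See \cite[Section 3]{HR}.

\begin{thm}\label{zon}
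We have $\dim K=\mu$. The space $\C[t]$ is the direct sum of $K$ and the ideal generated by the products $\prod_{j\in C_\beta}g_j$. A polynomial $p$ lies in $K$ if and only if $\deg_sp(t+s\beta)\le m_\beta$ for all cocircuits $\beta$. \qed
\end{thm}

For $p\in K$, let $p^\beta$ be the coefficient of $s^{m_\beta}$ in $p(t+s\beta)$. Considering the spanning products, we see that $p^\beta\in K_\beta$.

The top degree terms of $W_\beta$ and $W_{-\beta}$ coincide. So $U_\beta$ is a linear combination of products of the $g_j$ over proper subsets of $C_\beta$. Therefore multiplication by $U_\beta$ is a map $K_\beta\to K$, which we also denote by $U_\beta$.

\subsection{Two lemmas on solutions}

\begin{lem}\label{nonres}
If $(z,a)$ is nonresonant, then $D\neq0$ at every solution of \eqref{W}.
\end{lem}

\begin{proof}
Suppose that $D(t)=0$. The family \eqref{Vt} is nonempty, and by Gordan's theorem all its members are positive at some $\xi\in\R^k$. The hyperplanes $g_j=0$ cut $\R^k$ into pointed cones whose rays are spanned by cocircuits. Take the smallest closed cone containing $\xi$. It has a ray $\beta$ on which all members of \eqref{Vt} are nonnegative and at least one is positive. Then $W_\beta(t)=0$ and $W_{-\beta}(t)\ne0$, contrary to \eqref{W}.
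\end{proof}

\begin{lem}\label{IFT}
Let $I$ be a base. Suppose that at a point $t^\circ$ exactly one of $u_i,v_i$ vanishes for each $i\in I$, and $u_jv_j\neq0$ for $j\notin I$. Let $\{\gamma_i\}_{i\in I}$ be the basis dual to the family \eqref{Vt} at $t^\circ$. If all $q^{\gamma_i}$ are sufficiently small, then \eqref{BAE} has a simple solution near $t^\circ$. This solution tends to $t^\circ$ as all $q^{\gamma_i}\to0$.
\end{lem}

\begin{proof}
Equations \eqref{BAE} are equivalent to $W_{\gamma_i}/W_{-\gamma_i}=q^{\gamma_i}$, $i\in I$. The left-hand sides are local coordinates centered at $t^\circ$. Near $t^\circ$, the polynomial $D$ vanishes only on the coordinate hyperplanes.
\end{proof}

Let $(z,a)$ be generic. The $\mu$ points $t_I$ satisfy the assumptions of Lemma \ref{IFT}, and in particular they are distinct. By the definition of $t_I$, the corresponding cocircuits $\gamma_i$ are positive.

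For small $\epsilon>0$, the linear function $\sum_j\epsilon^jg_j$ is positive on all positive cocircuits. So we can move $y$ in such a way that $q^\beta\to0$ for all $\beta>0$. We call this the \emph{classical limit}. Near the classical limit, \eqref{BAE} has $\mu$ distinct simple solutions, which tend to the points $t_I$.

\section{Christoffel--Darboux formula}\label{SCD}

\subsection{The kernel}
Let $t'$ be a second set of variables. Put
\[
Z_j^+=u_j(t)v_j(t'),\qquad Z_j^-=v_j(t)u_j(t').
\]
Then
\begin{equation}\label{jump}
Z_j^+-Z_j^-=a_j\,g_j(t-t').
\end{equation}
Choose $\zeta\in\R^n$ such that the real hyperplanes $g_j+\zeta_j=0$ are distinct and have normal crossings. The vertices of this auxiliary arrangement are labeled by the bases. For $j\notin I$, let $\varepsilon_j(I)$ be the sign of $g_j+\zeta_j$ at the vertex labeled by $I$. Define
\begin{equation}\label{S}
S(t,t')=\sum_I\ \prod_{i\in I}a_i\ \prod_{j\notin I}Z_j^{\varepsilon_j(I)}\ \in\ K\otimes K .
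\end{equation}
For the empty family in dimension zero, $S=1$. We also regard $S$ as a map $K^*\to K$, by applying a functional to the variables $t'$. In Section \ref{S1} we will see that this is the map $S$ of Theorem \ref{T2}.

The matrix of second derivatives of $\Phi$ is $\sum_j\frac{a_j}{u_jv_j}\,g_j\otimes g_j$. The Cauchy--Binet formula and unimodularity give
\begin{equation}\label{diag}
S(t,t)=\sum_I\prod_{i\in I}a_i\prod_{j\notin I}u_jv_j=D\,\Hess\Phi .
\end{equation}

\subsection{The formula}

\begin{thm}\label{TCD}
We have the identity of $\C^k$-valued polynomials
\begin{equation}\label{CD}
(t-t')\,S(t,t')=\sum_{\beta>0}\beta\,\big(W_\beta(t)W_{-\beta}(t')-W_{-\beta}(t)W_\beta(t')\big)\,S_\beta(t,t').
\end{equation}
The polynomial $S$ does not depend on $\zeta$, and $S(t,t')=S(t',t)$.
\end{thm}

\begin{proof}
We first prove \eqref{CD}, defining $S_\beta$ with the numbers $\zeta_j$, $j\in J_\beta$. Denote by $S_I$ the summand of \eqref{S} labeled by $I$.

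The lines of the auxiliary arrangement are labeled by the independent $(k-1)$-element sets $L$. Orient the line labeled by $L$ by the vector $\beta=\beta_L$. The vertices divide it into intervals. To each interval assign the polynomial
\[
\prod_{i\in L}a_i\prod_{j\notin L}Z_j^{\pm},
\]
where the sign in the $j$-th factor is the sign of $g_j+\zeta_j$ on that interval.

At the vertex $I=L\cup\{i\}$ the sign of $g_i+\zeta_i$ changes from $-g_i(\beta)$ to $g_i(\beta)$, and no other sign changes. By \eqref{jump}, the assigned polynomial increases by $g_i(\beta)\,g_i(t-t')\,S_I$.

On the last interval, the factors with $j\in C_\beta$ have the product $W_\beta(t)W_{-\beta}(t')$. On the first interval they have the product $W_{-\beta}(t)W_\beta(t')$. The remaining factors are the same on all intervals, and their product is the summand $S_{\beta,L}$ of $S_\beta$. Adding the increments along the line gives
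\[
\sum_{i\in C_\beta}g_i(\beta)\,g_i(t-t')\,S_{L\cup\{i\}}
=\big(W_\beta(t)W_{-\beta}(t')-W_{-\beta}(t)W_\beta(t')\big)\,S_{\beta,L}.
\]
Multiply this identity by the vector $\beta_L$ and sum over $L$. The right-hand side becomes that of \eqref{CD}.

On the left, fix a base $I$. The vectors $g_i(\beta_{I-\{i\}})\,\beta_{I-\{i\}}$, $i\in I$, form the basis dual to $\{g_i\}_{i\in I}$, since $g_i(\beta_{I-\{i\}})=\pm1$. Hence the coefficient of $S_I$ is $t-t'$. This proves \eqref{CD}.

Formula \eqref{CD} determines $S$ from the polynomials $S_\beta$. So independence of $\zeta$ and symmetry follow by induction on $k$.
\end{proof}

\begin{cor}\label{lead}
For $\phi\in K^*$ and every cocircuit $\beta$ we have
\[
(S\phi)^\beta=-\sigma_\beta\,S_\beta(U_\beta^*\phi).
\]
\end{cor}

\begin{proof}
Replace $t$ by $t+s\beta$ in \eqref{CD} and compare the coefficients of $s^{m_\beta+1}$. On the left we obtain $\beta$ times the coefficient of $s^{m_\beta}$ in $S(t+s\beta,t')$. On the right, the term labeled by $\pm\beta$ contributes $-\beta\,\sigma_\beta U_\beta(t')S_\beta(t,t')$.

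Consider the term labeled by $\gamma\neq\pm\beta$. As a function of $t$, it is a linear combination of products containing one factor $u_j$ or $v_j$ for each $j\notin L$, where $L$ is a base of $J_\gamma$. The set $L$ meets $C_\beta$. Hence the degree in $s$ is at most $m_\beta$, and this term contributes nothing.
\end{proof}

Since $S$ is symmetric, the formula
\[
[S\phi,p']=\phi(p')
\]
defines a nondegenerate symmetric bilinear form on $\im S$. This form does not depend on $y$. Corollary \ref{lead} shows that $p\mapsto p^\beta$ maps $\im S$ into $\im S_\beta$.

\section{Family of algebras}\label{SF}

\subsection{Trivialization}
Let $\mathcal B$ be the irreducible affine variety of all $(z,a,e^{y_1},\dots,e^{y_k})$ with $y$ regular. For a point of $\mathcal B$, let $A$ be the quotient of $\C[t]$ by the relations \eqref{W}. Thus $\OO=A[D^{-1}]$.

\begin{lem}\label{free}
At every point of $\mathcal B$, the map $K\to A$ is an isomorphism of vector spaces. The operators $T_i$ on $K$ that correspond to multiplication by $t_i$ are regular on $\mathcal B$.
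\end{lem}

\begin{proof}
Consider the quotient of $\C[\mathcal B][t]$ by the relations \eqref{W}. The top degree term of $W_\beta-q^\beta W_{-\beta}$ is $(1-q^\beta)\prod_{j\in C_\beta}g_j$, and $1-q^\beta$ is a unit. By Theorem \ref{zon} and induction on the degree, $\C[\mathcal B]\otimes K$ maps onto this quotient.

An element of the kernel vanishes at every point of $\mathcal B$ where $\dim A\ge\mu$. By Lemma \ref{IFT}, these points contain a nonempty subset that is open in the usual topology. So the kernel is zero.
\end{proof}

The operators $T_i$ commute and are polynomial in $(z,a)$. In Section \ref{S2} we will see that they are the operators of Theorem \ref{T2}. The proof of Lemma \ref{free} also shows that, on a nonempty Zariski open set $\mathcal B^\circ\subset\mathcal B$, the algebra $A$ is reduced and $D$ is invertible in it.

\subsection{Residue form}
The finite-dimensional algebra $A$ is the product of $\OO$ and an algebra in which $D^\mu=0$. Let $E:K\to K$ be the projector onto the first factor. Its image is $K'=D(T_1,\dots,T_k)^\mu K$. Let $B:K\to K^*$ be the map given by the form \eqref{form}.

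\begin{thm}\label{SB}
At every point of $\mathcal B$ we have $SB=E$. Consequently $K'\subset\im S$, and $(p,p')=[p,p']$ for $p,p'\in K'$.
\end{thm}

\begin{proof}
First take a point of $\mathcal B^\circ$. Let $t^1,\dots,t^\mu$ be the solutions, and let $\delta_1,\dots,\delta_\mu\in K$ be the corresponding Lagrange basis. By \eqref{W}, the right-hand side of \eqref{CD} vanishes at every pair of solutions. Hence
\begin{equation}\label{orth}
S(t^\alpha,t^{\alpha'})=0\qquad\text{if } t^\alpha\ne t^{\alpha'}.
\end{equation}
Together with \eqref{diag}, this gives $S=\sum_\alpha(D\Hess\Phi)(t^\alpha)\,\delta_\alpha\otimes\delta_\alpha$. Therefore $SB=1=E$.

Now take an arbitrary point $o\in\mathcal B$. Surround the solutions of \eqref{W} at $o$ by small disjoint balls, and mark the balls whose centers satisfy $D\neq0$. For parameters near $o$, all joint eigenvalues of the $T_i$ lie in the balls. Let $\tilde E$ be the spectral projector for the marked balls. Let $\tilde B$ be defined by the sum of the residues in the marked balls.

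The projector $\tilde E$ depends continuously on the parameters. So does $\tilde B$, by the continuity of sums of Grothendieck residues \cite[Chapter 5]{GH}. On $\mathcal B^\circ$ the formula for $S$ just obtained gives $S\tilde B=\tilde E$. Passing to the limit gives $SB=E$ at $o$.

Finally, if $p=S\phi$ and $p'$ lie in $K'$, then $(p,p')=\phi(SBp')=\phi(p')$.
\end{proof}

The proof of \eqref{orth} applies to any two distinct solutions of \eqref{W} with the same parameters.

\begin{cor}\label{inv}
If $(z,a)$ is nonresonant and $y$ is regular, then $K\cong A=\OO$, the map $S$ is invertible, and $B=S^{-1}$.
\end{cor}

\begin{proof}
By Lemma \ref{nonres} we have $E=1$.
\end{proof}

\subsection{Formula for multiplication}
Define operators $L_\beta$ on $K$ by $L_\beta p=-\sigma_\beta U_\beta\,p^\beta$. Recall that $\Li_0(x)=x/(1-x)$.

\begin{lem}\label{mult}
We have
\begin{equation}\label{Ti}
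T_i=T_i^0+\sum_{\beta>0}\beta_i\,\Li_0(q^\beta)\,L_\beta ,
\end{equation}
where $T_i^0$ is polynomial in $(z,a)$ and does not depend on $y$. The operators $L_\beta$ satisfy
\begin{equation}\label{LL}
\phi(L_\beta p')=[p^\beta,p'^\beta]_\beta\qquad\text{for } p=S\phi,\ \ p'\in\im S .
\end{equation}
\end{lem}

\begin{proof}
Corollary \ref{lead} gives $L_\beta S=U_\beta S_\beta U_\beta^*$. Write $p'=S\phi'$. Then
\[
\phi(L_\beta p')=(U_\beta^*\phi)(S_\beta U_\beta^*\phi'),
\]
which equals $[p^\beta,p'^\beta]_\beta$ by the same corollary. This proves \eqref{LL}.

Put $c_\beta=\Li_0(q^\beta)$. In the algebra $A$ we have $W_\beta=-c_\beta U_\beta$ and $W_{-\beta}=-(1+c_\beta)U_\beta$. Reduce the $i$-th component of \eqref{CD} modulo the relations \eqref{W} in the variables $t$. We obtain
\begin{align*}
t_iS\equiv{}&\Big(t_i'S+\sum_{\beta>0}\beta_i\,U_\beta(t)W_\beta(t')S_\beta\Big)
+\sum_{\beta>0}\beta_i\,c_\beta\,U_\beta(t)U_\beta(t')S_\beta .
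\end{align*}
The right-hand side lies in $K\otimes\C[t']$, so it represents $T_iS$. The expression in parentheses does not depend on $y$. The last sum represents $\sum_{\beta>0}\beta_ic_\beta L_\beta S$.

Thus $T_i-\sum_{\beta>0}\beta_ic_\beta L_\beta$ does not depend on $y$ whenever $S$ is invertible. This operator is polynomial in $(z,a)$, so the same holds for all $(z,a)$.
\end{proof}

\section{Potential of first kind}\label{S1}

For generic $(z,a)$ define a linear functional on $\C[t]$ by
\[
\rho(f)=\sum_Iw_If(t_I).
\]

\begin{lem}\label{rho}
For every $f\in\C[t]$, the function $\rho(f)$ extends regularly to all nonresonant $(z,a)$. For such parameters and $p,p'\in K$,
\[
[p,p']=\rho(pp'),\qquad [T_i^0p,p']=\rho(t_ipp').
\]
\end{lem}

\begin{proof}
Let $(z,a)$ be generic. At the point $t_I$ only the summand of \eqref{diag} labeled by $I$ is nonzero, so $S(t_I,t_I)=1/w_I$. Near the classical limit, Corollary \ref{inv} gives
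\[
[f(T)p,p']=\sum_\alpha\frac{(fpp')(t^\alpha)}{S(t^\alpha,t^\alpha)},
\]
where the sum is over the $\mu$ solutions. In the classical limit the solutions tend to the points $t_I$, and $T_i\to T_i^0$ by \eqref{Ti}. Therefore
\[
[f(T^0)p,p']=\rho(fpp').
\]
In particular, $\rho(f)=[f(T^0)1,1]$. This rational function of $(z,a)$ is regular wherever $S$ is invertible. The lemma follows by continuity.
\end{proof}

We have $\der_p\der_{p'}\,\ell_t^{\,2d}/(2d)!=p(t)p'(t)$. Formula \eqref{P} says that $P=\rho\big(\ell_t^{\,2d}/(2d)!\big)$, where $\rho$ acts on the variables $t$. So $P$ is regular at nonresonant parameters, and
\[
\der_p\der_{p'}P=\rho(pp')=[p,p']=(p,p').
\]
This proves \eqref{F1} and shows that $\mathsf P=S^{-1}$.

\section{Potential of second kind}\label{S2}

\begin{lem}\label{der}
Let $p,p'$ be polynomials of degree at most $d$, and of degree at most $m\le d$ along a vector $\beta$. Let $p^\beta,p'^\beta$ be the coefficients of $s^m$ in $p(t+s\beta)$, $p'(t+s\beta)$. Then for every $t\in\C^k$,
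\[
\der_i\der_p\der_{p'}\Big(\Li_{2m+1}(q^\beta)\,\frac{\ell_t^{\,2d-2m}}{(2d-2m)!}\Big)
=\beta_i\,\Li_0(q^\beta)\,p^\beta(t)\,p'^\beta(t).
\]
\end{lem}

\begin{proof}
Write $(pp')(t+s\beta)=\sum_{r=0}^{2m}c_rs^r$. On functions of $\theta=y\cdot\beta$ and $\ell=\ell_t$, the operator $\der_p\der_{p'}$ acts as $\sum_rc_r\,\der_\theta^{\,r}\,\der_\ell^{\,2d-r}$. The terms with $r<2m$ annihilate $\ell^{2d-2m}$. Since $\der_\theta\Li_r(e^\theta)=\Li_{r-1}(e^\theta)$, the remaining term gives $c_{2m}\Li_1(e^\theta)$. Now apply $\der_i$ and use $c_{2m}=p^\beta(t)p'^\beta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The isomorphism $K\cong\OO$ is Corollary \ref{inv}, and the statements on $P$ were proved in Section \ref{S1}.

Group the sets $L$ in \eqref{Q} according to $\beta=\beta_L$. The sets in one group are the bases of $J_\beta$. Let $\iota_\beta:\C^k/\C\beta\to\C^k$ be the linear section whose image is the hyperplane $g_j=0$, $j=\min C_\beta$. Then
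\[
Q=\rho\Big(\frac{\ell_t^{\,2d+1}}{(2d+1)!}\Big)
+\sum_{\beta>0}\Li_{2m_\beta+1}(q^\beta)\ \rho_\beta\Big(\frac{\ell_{\iota_\beta(t)}^{\,2d-2m_\beta}}{(2d-2m_\beta)!}\Big).
\]
By Lemma \ref{rho} for $J$ and for each $J_\beta$, this expression is regular at nonresonant parameters. Lemma \ref{der} gives
\[
\der_i\der_p\der_{p'}Q=\rho(t_ipp')+\sum_{\beta>0}\beta_i\,\Li_0(q^\beta)\,\rho_\beta(p^\beta p'^\beta).
\]
By Lemma \ref{rho} and formula \eqref{LL}, the right-hand side equals
\[
[T_i^0p,p']+\sum_{\beta>0}\beta_i\,\Li_0(q^\beta)\,[L_\beta p,p'] .
\]
By \eqref{Ti} and Corollary \ref{inv}, this is $[T_ip,p']=(t_ip,p')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, for nonresonant parameters $\mathsf P^{-1}$ is the map \eqref{S} and $\mathsf P^{-1}\mathsf Q_i$ is the operator $T_i$ of Lemma \ref{free}. Both are polynomial in $(z,a)$. Statements (i) and (ii) follow from Lemma \ref{free} and the equality $\OO=A[D^{-1}]$. Statement (iii) is Theorem \ref{SB}.
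\end{proof}

\section{XXX models}\label{SX}

\subsection{Nested equations}
Let $\mathfrak g$ be a simple Lie algebra, or any symmetrizable Kac--Moody algebra, with simple roots $\alpha_c$ and invariant form $(\cdot\,|\,\cdot)$. Fix weights $\Lambda_1,\dots,\Lambda_N$, numbers $x_1,\dots,x_N$, and a color $c(i)$ for each variable $t_i$. Put $h_{is}=(\alpha_{c(i)}|\Lambda_s)/2$ and $b_{il}=(\alpha_{c(i)}|\alpha_{c(l)})/2$. The twisted nested Bethe ansatz equations \cite{OW} are
\begin{equation}\label{nest}
\prod_{s}\frac{t_i-x_s+h_{is}}{t_i-x_s-h_{is}}\ \prod_{l\ne i}\frac{t_i-t_l-b_{il}}{t_i-t_l+b_{il}}=q_{c(i)},\qquad i=1,\dots,k .
\end{equation}
Factors identically equal to $1$ are omitted.

Attach the function $g_j=t_i$ to each pair $(i,s)$ with $h_{is}\ne0$. Attach the function $g_j=t_i-t_l$ to each pair $i<l$ with $b_{il}\neq0$. Let $u_j$ and $v_j$ be the numerator and denominator of the corresponding factor in the $i$-th equation. For a pair $i<l$, the factor in the $l$-th equation is then $v_j/u_j$. So \eqref{nest} has the form \eqref{BAE}, with $e^{y_i}=q_{c(i)}$.

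The functions $g_j$ are the edge vectors of a graph with vertices $0,1,\dots,k$, where $t_0=0$. Hence the family is unimodular. Up to sign, each cocircuit is a vector $\sum_{i\in M}e_i$. Assume that
\begin{equation}\label{regq}
\prod_{i\in M}q_{c(i)}\neq1\qquad\text{for all nonempty }M\subset\{1,\dots,k\}.
\end{equation}
If the graph has a component $M$ not containing $0$, the product of the equations with $i\in M$ contradicts \eqref{regq}, and there are no solutions. So we assume that the graph is connected.

Let $\Sigma$ be the group of color-preserving permutations of the variables. Let $V$ be the product of the differences $t_i-t_l$ over all $i<l$ with $c(i)=c(l)$. The algebra of functions on the unordered solutions with distinct roots of each color is $\OO^{\rm sym}=\OO[V^{-1}]^\Sigma$. Its residue form is $\langle f,f'\rangle=(Vf,Vf')/|\Sigma|$, with the residues summed over the solutions where $V\ne0$. The group $\Sigma$ preserves $K$ and the relations \eqref{W}. Let $K^-\subset K$ be the subspace of skew-symmetric polynomials.

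\begin{cor}\label{corg}
Let the weights and the numbers $x_s$ be arbitrary, and assume \eqref{regq}. Let $S$ and $T_i$ be obtained from the potentials as in Theorem \ref{T2}. Then $p\mapsto p/V$ is an isomorphism
\[
(DV^2)(T)^\mu K^-\to\OO^{\rm sym}.
\]
Its source is contained in $\im S$. Multiplication by a $\Sigma$-invariant polynomial $f$ corresponds to $f(T)$, and the form $\langle\,,\,\rangle$ corresponds to $[\,,\,]/|\Sigma|$.
\end{cor}

\begin{proof}
The subspace $(DV^2)(T)^\mu K\subset K'$ is the direct factor $\OO[V^{-1}]$ of $A$. The polynomial $DV^2$ is $\Sigma$-invariant. Division by $V$ identifies the skew-symmetric elements of this factor with the symmetric ones. The remaining statements follow from Theorem \ref{T2}.
\end{proof}

The polynomial $S(t,t')$ is invariant under the diagonal action of $\Sigma$. Indeed, a permutation of the variables permutes the data $(g_j,u_j,v_j)$, up to replacing some of them by $(-g_j,-v_j,-u_j)$. If we also replace $\zeta_j$ by $-\zeta_j$, this replacement does not change \eqref{S}. Finally, $S$ does not depend on $\zeta$.

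\subsection{Proof of Theorem \ref{T3}}
Equations \eqref{XXX} are the case $\mathfrak g=\mathfrak{sl}_2$ of \eqref{nest}, after a shift of the numbers $x_s$. Here we keep the factors with $\lambda_s=0$, which does not affect the arguments above. Order $J$ so that the pairs $(i,s)$ come first. Then the positive cocircuits are the vectors $\beta_M=\sum_{i\in M}e_i$ with $M\neq\emptyset$. For $|M|=r$ we have $m_{\beta_M}=r(N+k-r)-1$ and $q^{\beta_M}=q^r$. We exclude the finitely many $q$ with $q=0$ or $q^r=1$ for some $r\le k$.

\smallskip
\emph{Step 1: the space $K^-$.}
For $f\in F_k$, the degree of $Vf$ along $\beta_M$ is at most
\[
r(k-r)+r(N-1)=m_{\beta_M}-(r-1).
\]
By Theorem \ref{zon}, $VF_k\subset K$. Conversely, the degree conditions for $r=1$ show that $K^-\subset VF_k$. Thus $K^-=VF_k$.

The same estimate gives $(Vf)^{\beta_M}=0$ for $r\ge2$. For $r=1$, let $f^\infty\in F_{k-1}$ be the coefficient of $t_k^{N-1}$ in $f$. Then $(Vf)^{e_i}$ is the product of $f^\infty$ and the Vandermonde determinant in the variables other than $t_i$, up to a sign that does not depend on $f$.

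\smallskip
\emph{Step 2: the kernel on $K^-$.}
Put
\[
G(t,t')=\frac{1}{V(t)V(t')}\sum_{\pi\in\Sigma}\sgn(\pi)\,S(\pi t,t')\ \in\ F_k\otimes F_k .
\]
Let $\nu$ be allowed. Then $\tau_\nu$ satisfies the assumptions of Lemma \ref{IFT}. The vectors $\gamma_i$ are the $\beta_M$ for which $M$ is a final segment of one of the $N$ strings of coordinates of $\tau_\nu$. So for small $q$ there is a solution tending to $\tau_\nu$, and its coordinates are distinct.

Suppose first that all $\nu$ with $|\nu|=k$ are allowed. Apply \eqref{orth} to these solutions and their permutations, and let $q\to0$. We obtain
\begin{equation}\label{G}
G(\tau_\nu,\tau_{\nu'})=\delta_{\nu\nu'}\,\frac{S(\tau_\nu,\tau_\nu)}{V(\tau_\nu)^2}.
\end{equation}
At a solution $t$ we have $(T_ip)(t)=t_ip(t)$. So the same limit gives
\begin{equation}\label{T0}
(T_i^0p)(\tau_\nu)=(\tau_\nu)_i\,p(\tau_\nu),\qquad p\in K .
\end{equation}
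Both identities are polynomial in $\lambda$, and the points $\tau_\nu$ do not depend on $\lambda$. Hence they hold for all $\lambda$.

By \eqref{diag}, the diagonal entry in \eqref{G} equals $1/\omega_\nu$ if $\nu$ is allowed. It equals $0$ if $\nu$ is not allowed. Indeed, in that case either $\{j\mid u_jv_j(\tau_\nu)=0\}$ is dependent, or it contains an index $j$ with $a_j=0$.

The number of all $\nu$ with $|\nu|=k$ is $\binom{N+k-1}{k}=\dim F_k$. Taking $\lambda$ generic in \eqref{G}, we see that the evaluations at the points $\tau_\nu$ form a basis of $F_k^*$. Let $\{f_\nu\}$ be the dual basis, which does not depend on $\lambda$. For every $\lambda$ under consideration,
\[
G=\sum_{\nu\ \text{allowed}}\omega_\nu^{-1}\,f_\nu\otimes f_\nu .
\]
The map $S$ commutes with $\Sigma$, and its component in $K^-\otimes K^-$ is $V(t)V(t')G/k!$. Therefore
\begin{equation}\label{imS}
\im S\cap K^-=VF_k^\lambda,\qquad
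[Vf,Vf']=k!\sum_{\nu\ \text{allowed}}\omega_\nu\,(ff')(\tau_\nu)
\end{equation}
for $f,f'\in F^\lambda_k$.

\smallskip
\emph{Step 3: the algebra.}
By Corollary \ref{corg} and \eqref{imS},
\[
(DV^2)(T)^\mu K^-\subset VF_k^\lambda,
\]
and the left-hand side has dimension $\dim\OO^{\rm sym}$. For small $q\ne0$, Step 2 provides a different unordered solution for each allowed $\nu$. So the inclusion is an equality for small $q$. The operator $(DV^2)(T)^\mu$ is rational in $q$, so equality holds for all but finitely many $q$.

For these $q$, Corollary \ref{corg} shows that $F_k^\lambda\to\OO^{\rm sym}$ is an isomorphism and that
\[
\langle f,f'\rangle=\frac1{k!}[Vf,Vf']
=\sum_{\nu\ \text{allowed}}\omega_\nu\,(ff')(\tau_\nu)=\der_f\der_{f'}P^{\rm sym}.
\]

\smallskip
\emph{Step 4: multiplication.}
Put $h=t_1+\dots+t_k$. By \eqref{Ti} and Step 1, on $K^-$ we have
\[
h(T)=\sum_iT_i^0+\Li_0(q)\sum_iL_{e_i}.
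\]
The operator $h(T)$ preserves $K^-$, and so does its limit $\sum_iT_i^0$. By \eqref{T0}, the latter multiplies $Vf_\nu$ by $h(\tau_\nu)$.

The family $J_{e_i}$ is the family of the chain with $k-1$ roots. Let $f,f'\in F_k^\lambda$. By Corollary \ref{lead}, Step 1 and formula \eqref{imS} for $k-1$ roots, we have $f^\infty,f'^\infty\in F_{k-1}^\lambda$ and
\[
[(Vf)^{e_i},(Vf')^{e_i}]_{e_i}=(k-1)!\sum_{|\nu|=k-1}\omega_\nu\,(f^\infty f'^\infty)(\tau_\nu).
\]
Using \eqref{LL} and summing over $i$, we obtain
\[
\langle hf,f'\rangle=\sum_{|\nu|=k}\omega_\nu\,(hff')(\tau_\nu)
+\Li_0(q)\sum_{|\nu|=k-1}\omega_\nu\,(f^\infty f'^\infty)(\tau_\nu),
\]
where all sums are over allowed $\nu$. Apply Lemma \ref{der} with $d=b$, $m=N-1$ and $\beta=e_k$. It shows that the right-hand side equals $(\der_1+\dots+\der_k)\der_f\der_{f'}Q^{\rm sym}$.

For generic $x$ the numbers $h(\tau_\nu)$ are distinct. Then multiplication by $h$ has simple spectrum on $\OO^{\rm sym}$ for small $q$, and hence for generic $q$. So $h$ generates the algebra. Theorem \ref{T3} is proved. \qed

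\begin{thebibliography}{SzV}

\bibitem[GH]{GH} P.\,Griffiths, J.\,Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[HV]{HV} C.\,Hertling, A.\,Varchenko, \emph{Potentials of a Frobenius like structure and $m$ bases of a vector space}, arXiv:1608.08423; \emph{Potentials of a Frobenius like structure}, arXiv:1712.08389.

\bibitem[HR]{HR} O.\,Holtz, A.\,Ron, \emph{Zonotopal algebra}, Adv. Math. 227 (2011), 847--894.

\bibitem[Ko]{Ko} V.\,Korepin, \emph{Calculation of norms of Bethe wave functions}, Comm. Math. Phys. 86 (1982), 391--418.

\bibitem[MO]{MO} D.\,Maulik, A.\,Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem[MS]{MS} M.\,McBreen, D.\,Shenfeld, \emph{Quantum cohomology of hypertoric varieties}, Lett. Math. Phys. 103 (2013), 1273--1291.

\bibitem[MV]{MV} E.\,Mukhin, A.\,Varchenko, \emph{Frobenius-like structure in Gaudin model}, arXiv:2201.03087.

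\bibitem[OW]{OW} E.\,Ogievetsky, P.\,Wiegmann, \emph{Factorized $S$-matrix and the Bethe ansatz for simple Lie groups}, Phys. Lett. B 168 (1986), 360--366.

\bibitem[PV]{PV} A.\,Prudhom, A.\,Varchenko, \emph{Potentials of a family of arrangements of hyperplanes and elementary subarrangements}, arXiv preprint, 2016.

\bibitem[Sh]{Sh} D.\,Shenfeld, \emph{Abelianization of stable envelopes in symplectic resolutions}, Ph.D. thesis, Princeton University, 2013.

\bibitem[SzV]{SzV} A.\,Szenes, M.\,Vergne, \emph{Toric reduction and a conjecture of Batyrev and Materov}, Invent. Math. 158 (2004), 453--495.

\bibitem[TV]{TV} V.\,Tarasov, A.\,Varchenko, \emph{Completeness of Bethe vectors and difference equations with regular singular points}, Internat. Math. Res. Notices 1995, no. 13, 637--669.

\bibitem[V]{V} A.\,Varchenko, \emph{Bethe ansatz for arrangements of hyperplanes and the Gaudin model}, Mosc. Math. J. 6 (2006), 195--210.

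\end{thebibliography}

\end{document}
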